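\documentclass[a4paper,USenglish,cleveref,numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Covering and packing in constantly many rounds on graphs of bounded expansion}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Distributed algorithms}
\keywords{Local algorithms, Dominating set, Sparsity, Bounded expansion, Treedepth}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Src}{\operatorname{Src}}
\newcommand{\ctr}{\operatorname{ctr}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\e}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
In the LOCAL model of distributed computing, a minimum dominating set can be approximated within a constant factor in constantly many rounds on every graph class of bounded expansion. For distance-$r$ dominating sets, the known algorithms on these classes need a logarithmic number of rounds.

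We give a deterministic constant-factor approximation in $O(r)$ rounds. It applies to every covering problem, with arbitrary weights, whose constraints have radius $r$, and a randomized variant applies to packing problems. The analysis resembles an argument of Humeau, Kant\'e, Mock, Picavet and Vigny from property testing: short paths can be recombined at a few sources given by a low-treedepth coloring, which the algorithm never computes.

The result is tight. A subgraph-closed class admits constant-round constant-factor approximations for all local covering problems if and only if it has bounded expansion. On proper minor-closed classes we also obtain approximation schemes running in $O(\log^* n)$ rounds.
\end{abstract}

\section{Introduction}

How far must the nodes of a network look before they can agree on a nearly optimal solution? The LOCAL model makes this question precise. Each vertex of a graph is a processor, and in each round it exchanges messages with its neighbors. After $T$ rounds, a vertex knows only the part of the input within distance $T$. Ideally, $T$ does not depend on the number $n$ of vertices.

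A standard benchmark is the \emph{distance-$r$ dominating set} problem: select few vertices so that every vertex is within distance $r$ of a selected one. It is a \emph{local covering problem}, meaning that each constraint concerns a ball of bounded radius and stays satisfied when more is selected. Other examples are vertex cover, minimum $t$-spanner, and deleting vertices or edges to destroy all copies of a fixed connected graph. \emph{Local packing problems} include matching, distance-$r$ independent set, and packing disjoint copies of a fixed connected graph.

On general graphs, even vertex cover has no constant-factor approximation in constantly many rounds~\cite{KMW}. Covering and packing integer programs can be approximated in a nearly logarithmic number of rounds~\cite{CL}. Faster algorithms must therefore exploit the structure of the network.

\medskip\noindent{\bf State of the art.}
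For unweighted dominating sets with $r=1$, constant-round constant-factor approximations were found for planar graphs~\cite{LPW,CHW}, graphs of bounded genus~\cite{ASS}, and graphs excluding a topological minor~\cite{CHWW}. Kublenz, Siebertz and Vigny~\cite{KSV} reached all classes of bounded expansion. Later work improved the ratios~\cite{HKOSV,BGPW}. Bounded arboricity is not enough, as shown by Dory, Ghaffari and Ilchi~\cite{DGI}, whose algorithm for the weighted problem takes a number of rounds logarithmic in the maximum degree.

Much less is known for $r\ge2$. On classes of bounded expansion, Amiri, Ossona de Mendez, Rabinovich and Siebertz~\cite{AORS} obtain a constant factor in $O(r^2\log n)$ rounds. Constantly many rounds suffice if the girth is also large~\cite{AW}, or if $K_{2,t}$ is excluded as a minor~\cite{CHWi}. To the best of our knowledge, it has remained open whether constantly many rounds suffice on all classes of bounded expansion. We know of no such algorithm even for planar graphs and $r=2$.

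\medskip\noindent{\bf Our contribution.}
We answer this question positively, and for all local problems at once. On every class of bounded expansion, every weighted covering problem with constraints of radius $r$ has a deterministic constant-factor approximation in $O(r)$ rounds. The same holds for packing problems with randomization (\cref{thm:main}). Only the ratio depends on the class.

On proper minor-closed classes, the ratio can be brought to $1+\e$, deterministically, in $O(\log^*n)$ rounds (\cref{thm:scheme}). This was known for particular problems, starting with~\cite{CHW}.

Finally, we determine the limits of such algorithms (\cref{thm:converse}). Among subgraph-closed classes, constant-round algorithms achieve a constant ratio for all local covering problems exactly on the classes of bounded expansion. They achieve ratio $n^{o(1)}$ exactly on the nowhere dense classes.

\smallskip\noindent{\bf Organization and techniques.}
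Our analysis resembles the proof by Humeau, Kant\'e, Mock, Picavet and Vigny~\cite{HKMPV} that $H$-freeness is testable on classes of bounded expansion, which extends~\cite{CS}. Their tester ignores the structure of its input. A low-treedepth coloring appears only in the analysis, where the pigeonhole principle makes a large family of copies of $H$ uniform. The copies then meet in \emph{sources}, and parts of different copies can be recombined there.

We need the same separation between algorithm and analysis, because the usual sparse decompositions cannot be computed in constantly many rounds. We apply recombination to short paths. \Cref{sec:prelim} derives a bounded set of sources for each vertex. In \cref{sec:dom}, we use them to bound the number of maximal ``irreducible'' intersections of balls, which solves unweighted distance-$r$ domination. In \cref{sec:general}, we reduce all local problems to this one. The reduction builds clusters that overlap little on average over an unknown optimal solution. \Cref{sec:minor} gives the approximation schemes, and \cref{sec:lower} the lower bounds. Lemmas that are variants of known statements are marked as such.

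\section{Preliminaries}\label{sec:prelim}

\subsection{Graph notations}
Graphs are finite and simple, and $V$ denotes the vertex set of $G$. For $X\subseteq V$, we write $B_r(X)$ for the set of vertices at distance at most $r$ from $X$, and $B_r(v)=B_r(\{v\})$. A set $D$ \emph{$r$-dominates} $A$ if $A\subseteq B_r(D)$. The \emph{weak diameter} of $X$ is the largest distance in $G$ between two of its vertices. The \emph{density} of a nonempty graph is its number of edges divided by its number of vertices. For $\mu\colon V\to\mathbb R_{\ge0}$, we set $\mu(X)=\sum_{v\in X}\mu(v)$. All radii are positive integers unless stated otherwise.

\subsection{Sparsity}
A \emph{tree embedding} of $G$ is a rooted forest on $V$ in which every edge of $G$ joins a vertex to one of its ancestors. The \emph{treedepth} of $G$ is the least $d$ such that some tree embedding has at most $d$ vertices on each root-to-leaf path. A \emph{$p$-treedepth coloring} is a vertex coloring in which any $i\le p$ color classes induce a subgraph of treedepth at most $i$.

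For a subgraph-closed class $\Cc$, let $\Cc_p$ consist of the graphs $H$ that can be turned into a member of $\Cc$ by subdividing each edge at most $p$ times. Then $\Cc$ has \emph{bounded expansion} if every $\Cc_p$ has bounded density, and it is \emph{nowhere dense} if no $\Cc_p$ contains all graphs. An arbitrary class has one of these properties if its closure under subgraphs does. Proper minor-closed classes have bounded expansion.

We use the following facts from~\cite{sparsity}. Fix $p$. In a class of bounded expansion, all graphs have $p$-treedepth colorings with a bounded number of colors. In a nowhere dense class, $n^{o(1)}$ colors suffice.

\subsection{Distributed algorithms and local problems}
Vertices have distinct identifiers, polynomially bounded in $n$. Message sizes and local computation are unrestricted. A randomized algorithm uses private random bits and must always return a feasible solution. Its ratio is measured in expectation.

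\begin{definition}
In an \emph{$r$-local instance} on $G$, each vertex $v$ holds a finite set $I_v$ of items with nonnegative weights. These sets are disjoint, and we write $I(X)=\bigcup_{v\in X}I_v$. Each vertex $v$ also holds a \emph{constraint}, which is a nonempty family $\Phi_v$ of subsets of $I(B_r(v))$. A set $S$ of items \emph{satisfies} $v$ if $S\cap I(B_r(v))\in\Phi_v$. It is \emph{feasible} if it satisfies every vertex.

In a \emph{covering} instance, each $\Phi_v$ is closed under supersets within $I(B_r(v))$, and we minimize the weight of a feasible set. In a \emph{packing} instance, each $\Phi_v$ is closed under subsets, and we maximize it. The optimal weight is denoted by $\OPT$.
\end{definition}

Each vertex must output which of its own items are selected. Edges and small connected subgraphs can serve as items, by storing each at one of its vertices.

\subsection{Sources}
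\begin{definition}
An \emph{$(\ell,W)$-source system} of $G$ assigns to each vertex $v$ a set $\Src(v)$ of at most $W$ vertices, with the following property. Every walk of length at most $\ell$ contains a vertex, called its \emph{source}, that belongs to $\Src(v)$ for all vertices $v$ of the walk.
\end{definition}

\begin{lemma}\label{lem:sources}
Let $p=\ell+1$. If $G$ has a $p$-treedepth coloring with $N$ colors, then it has an $(\ell,pN^p)$-source system.
\end{lemma}
\begin{proof}
There are at most $N^p$ nonempty sets of at most $p$ colors. For each, fix a tree embedding of depth at most $p$ of the subgraph that these colors induce. Let $\Src(v)$ consist of $v$ and its ancestors in all the embeddings that contain $v$. Then $|\Src(v)|\le pN^p$.

A walk of length at most $\ell$ uses at most $p$ colors, so it lies in one of these embeddings. Let $y$ be a vertex of the walk of least depth. The walk can leave the subtree of $y$ only through a proper ancestor of $y$, and it contains none. Hence $y\in\Src(v)$ for all its vertices $v$.
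\end{proof}

The vertex $y$ is a source of the walk in the sense of~\cite{HKMPV}, since it has no earlier neighbor on it. Weakly reachable sets would serve equally well. Our algorithms are given the number $W$, but never the sets $\Src(v)$.

\section{Distance-\texorpdfstring{$r$}{r} domination on graphs of bounded expansion}\label{sec:dom}

In this section, each vertex knows whether it belongs to a set $A\subseteq V$. We look for a small set that $r$-dominates $A$.

\subsection{Recombining paths at their sources}

An \emph{$r$-semi-ladder} of length $\ell$ is a sequence of pairs of vertices $(a_1,b_1),\dots,(a_\ell,b_\ell)$ such that $\dist(a_i,b_i)>r$ for all $i$, and $\dist(a_i,b_j)\le r$ for all $i>j$.

\begin{lemma}\label{lem:ladder}
If $G$ has an $(r,W)$-source system, then its $r$-semi-ladders have length at most $(2W+1)!\,(r+2)^{2W(2W+1)}$.
\end{lemma}
Fabia\'nski, Pilipczuk, Siebertz and Toru\'nczyk~\cite{FPST} proved that, for each $r$, the length of $r$-semi-ladders is bounded in every nowhere dense class. The proof below shares a pattern with~\cite{HKMPV}: pass to a uniform subfamily, then exchange two parts at a shared source.
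\begin{proof}
Consider a longer semi-ladder. Extend each set $\Src(a_i)\cup\Src(b_i)$ by new private elements to a set $S_i$ of size exactly $2W+1$. The sets $S_i$ are distinct. The sunflower lemma~\cite{ER} states that among more than $k!\,t^k$ distinct sets of size $k$, there are $t+1$ whose pairwise intersections are all equal. So there are $(r+2)^{2W}+1$ indices whose sets pairwise intersect in the same set $Z$. Note that $Z\subseteq V$ and $|Z|\le2W$.

By the pigeonhole principle, two of these indices $i>j$ satisfy
\[
\min\{\dist(a_i,y),r+1\}=\min\{\dist(a_j,y),r+1\}\qquad\text{for all }y\in Z.
\]
Let $y$ be the source of a shortest path from $a_i$ to $b_j$. Then $y\in S_i\cap S_j=Z$, so $\dist(a_j,y)=\dist(a_i,y)$. Replacing the part from $a_i$ to $y$ by a shortest path from $a_j$ to $y$ gives $\dist(a_j,b_j)\le r$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:closure}
Suppose that $G$ has a $(2r,W)$-source system and that $D$ $r$-dominates $A$. There is a set $\widehat D$ of size at most $W|D|$ such that, for every vertex $u$, the set $A\cap B_r(u)$ is $r$-dominated by at most $W$ vertices of $\widehat D$.
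\end{lemma}
This is a variant of the closure arguments in~\cite{Dvorak,Drange}.
\begin{proof}
Let $\widehat D=\bigcup_{d\in D}\Src(d)$. For $x\in A\cap B_r(u)$, choose $d\in D\cap B_r(x)$ and join shortest paths from $u$ to $x$ and from $x$ to $d$. The source of this walk belongs to $\Src(u)\cap\widehat D$. Like every vertex of the walk, it is within distance $r$ of $x$. So $\Src(u)\cap\widehat D$ is the required set.
\end{proof}

\subsection{Irreducible flats and the algorithm}

The \emph{trace} of a vertex $u$ is $T(u)=A\cap B_r(u)$. Selecting vertices with large traces is a poor strategy, since many traces can be large for the same reason. We first break traces into pieces that cannot be broken further.

\begin{definition}
A \emph{flat} is a nonempty intersection of one or more traces. A flat is \emph{reducible} if it is the union of at most $W$ flats properly contained in it, and \emph{irreducible} otherwise. An irreducible flat is \emph{maximal} if no other irreducible flat contains it.
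\end{definition}

The definition imitates the irreducible components of a Noetherian space. It takes over the role of the pseudo-covers used for $r=1$ in~\cite{CHWW,KSV}.

\begin{observation}\label{obs:prime}
If an irreducible flat $F$ is contained in a union of at most $W$ flats, then it is contained in one of them.
\end{observation}
Indeed, the nonempty intersections of $F$ with these flats are flats whose union is $F$, so one of them equals $F$.

\begin{lemma}\label{lem:pieces}
Suppose that $G$ has no $r$-semi-ladder longer than $h$. Every flat $F$ is the union of at most $W^h$ irreducible flats, called its \emph{pieces}, such that every irreducible flat contained in $F$ is contained in a piece.
\end{lemma}
\begin{proof}
Consider a chain of flats $F_0\supsetneq F_1\supsetneq\dots\supsetneq F_\ell$. For $1\le i\le\ell$, pick $a_i\in F_{i-1}\setminus F_i$. As $F_i$ is an intersection of traces, some vertex $b_i$ has $F_i\subseteq T(b_i)$ and $a_i\notin T(b_i)$. For $i>j$ we have $a_i\in F_j\subseteq T(b_j)$. These pairs form an $r$-semi-ladder, so $\ell\le h$.

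Now start from $F$, and repeatedly replace a reducible flat by at most $W$ proper subflats whose union it is. This builds a tree with at most $h$ edges on each branch. Its at most $W^h$ leaves are the pieces. By \cref{obs:prime}, an irreducible flat contained in an internal node is contained in one of its children, and hence in a leaf.
\end{proof}

The algorithm $\texttt{Dominate}(A,r,W)$ has a single rule:
\begin{quote}
For each maximal irreducible flat $F$, select the vertex $u$ of least identifier with $F\subseteq T(u)$.
\end{quote}

\begin{proposition}\label{prop:dom}
Suppose that $G$ has a $(2r,W)$-source system and no $r$-semi-ladder longer than $h$. Then $\texttt{Dominate}(A,r,W)$ runs in $5r$ rounds, and its output $r$-dominates $A$. The output has size at most $W^{h+1}|D|$ for every set $D$ that $r$-dominates $A$.
\end{proposition}
\begin{proof}
Whether $u$ is selected depends only on the traces and flats that meet $T(u)$, and on their subflats. A flat meeting $T(u)$ is an intersection of traces of vertices in $B_{2r}(u)$, so it lies in $B_{3r}(u)$. Its subflats are intersections of traces of vertices in $B_{4r}(u)$. All these traces are known to $u$ after $5r$ rounds.

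Each $a\in A$ lies in a piece of $T(a)$, and thus in a maximal irreducible flat. So the output $r$-dominates $A$.

Let $\widehat D$ be given by \cref{lem:closure}, and let $F$ be a maximal irreducible flat. It lies in a trace, which is covered by at most $W$ traces of vertices of $\widehat D$. By \cref{obs:prime}, $F\subseteq T(y)$ for some $y\in\widehat D$. By \cref{lem:pieces}, $F$ is contained in a piece of $T(y)$, and by maximality it equals that piece. Hence there are at most $W^h|\widehat D|\le W^{h+1}|D|$ maximal irreducible flats.
\end{proof}

On a class of bounded expansion, $W$ and $h$ are constants by \cref{lem:sources,lem:ladder}. Taking $A=V$ settles the unweighted distance-$r$ dominating set problem.

\section{Covering and packing on graphs of bounded expansion}\label{sec:general}

Suppose we could split $V$ into clusters of bounded weak diameter so that each $r$-ball meets boundedly many clusters. Solving a covering instance separately on each cluster would then cost $O(\OPT)$. Such partitions exist on classes of bounded expansion, and are closely related to the neighborhood covers of~\cite{GKS}. However, they cannot be found in constantly many rounds even on trees, which look locally like dense graphs of large girth.

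It is enough that the overlap be small \emph{on average over an optimal solution}. That solution is unknown, but the vertices can estimate how much of its weight lies near them.

\subsection{Reduction to unweighted domination}

\begin{lemma}\label{lem:partition}
Let $\rho\le s$. Suppose that $G$ has a $(2s,W)$-source system and no $s$-semi-ladder longer than $h$, and let $K=(s+1)W+4W^{h+4}$. Each vertex $v$ is given a number $m(v)\ge0$.

In $O(s)$ rounds, one can deterministically assign to each vertex $x$ a vertex $\ctr(x)\in B_s(x)$ with the following guarantee. If $\mu\colon V\to\mathbb R_{\ge0}$ satisfies
\begin{equation}\label{eq:blur}
\mu(B_{2\rho}(v))\le m(v)\le\mu(B_s(v))\qquad\text{for all }v\in V,
\end{equation}
then $\sum_{z\in V}\mu(z)\,|\ctr(B_\rho(z))|\le K\mu(V)$.
\end{lemma}
The rule that assigns a vertex to the first center in its ball is borrowed from~\cite{CKR}.
\begin{proof}
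For $j\in\mathbb Z$, let $A_j=\{v:2^{j-1}<m(v)\le2^j\}$. In parallel for all $j$, compute $D_j=\texttt{Dominate}(A_j,s,W)$. Call the vertices of $\bigcup_jD_j$ \emph{centers}, and give a center $c$ the \emph{budget} $M(c)=\max\{2^j:c\in D_j\}$. Order the centers by decreasing budget, breaking ties by identifier.

If $m(x)=0$, set $\ctr(x)=x$. Otherwise, let $\ctr(x)$ be the first center in $B_s(x)$. Since $D_j$ $s$-dominates $A_j$, this center exists, and
\begin{equation}\label{eq:budget}
M(\ctr(x))\ge m(x).
\end{equation}
Fix $\mu$ satisfying~\eqref{eq:blur}. We first bound the total budget, and then charge the overlap to it.

\emph{Total budget.} Let $\widehat\mu(y)=\mu(\{z:y\in\Src(z)\})$, so that $\widehat\mu(V)\le W\mu(V)$. For $z\in B_s(v)$, the source of a shortest path from $v$ to $z$ lies in $\Src(z)\cap\Src(v)\cap B_s(v)$. Therefore
\[
m(v)\le\mu(B_s(v))\le\widehat\mu\bigl(\Src(v)\cap B_s(v)\bigr),
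\]
and, if $m(v)>0$, some $y\in B_s(v)$ has $\widehat\mu(y)\ge m(v)/W$. It follows that $Y_j=\{y:2^j<2W\widehat\mu(y)\}$ $s$-dominates $A_j$. By \cref{prop:dom} and a geometric sum,
\[
\sum_cM(c)\le W^{h+1}\sum_j2^j|Y_j|\le W^{h+1}\sum_y4W\widehat\mu(y)\le4W^{h+3}\mu(V).
\]

\emph{Overlap.} We must bound the sum of $\mu(z)$ over all pairs $(z,c)$ with $\mu(z)>0$ and $c\in\ctr(B_\rho(z))$. For each such pair, fix $x\in B_\rho(z)$ with $\ctr(x)=c$. By~\eqref{eq:blur} we have $m(x)>0$, so $c$ is a center. Fix shortest paths $P$ from $z$ to $x$ and $Q$ from $x$ to $c$. Let $y\in\Src(z)\cap\Src(c)$ be the source of the walk $PQ$.

Suppose first that $y$ lies on $Q$, and let $t=\dist(y,c)$. Then $B_t(y)\subseteq B_s(x)$, so $c$ is the first center in $B_t(y)$. Thus $c$ is determined by $y\in\Src(z)$ and $t\in\{0,\dots,s\}$. Each $z$ is in at most $(s+1)W$ pairs of this kind, and together they contribute at most $(s+1)W\mu(V)$.

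In the remaining pairs, $y$ lies on $P$. Group them by $c$ and $y$, and let $x$ be the vertex fixed for one pair of a group. All vertices $z$ of the group lie in $B_\rho(y)\subseteq B_{2\rho}(x)$. By~\eqref{eq:blur} and~\eqref{eq:budget}, the group contributes at most $m(x)\le M(c)$. Since $y\in\Src(c)$, each center has at most $W$ groups. These pairs therefore contribute at most $W\sum_cM(c)\le4W^{h+4}\mu(V)$.
\end{proof}

\subsection{Estimating an optimal solution}

Fix an $r$-local instance and an optimal solution $S^*$. Let $\mu(v)$ be the weight of $S^*\cap I_v$, so that $\mu(V)=\OPT$.

For a covering instance, let $f(X)$ be the least weight of a set satisfying all vertices of $X$, and let $g(X)=f(B_r(X))$. Note that $f(X)\le g(X)$ and $f(X)\le\mu(B_r(X))$. For a packing instance, let $g(X)$ be the greatest weight of a feasible subset of $I(X)$. In both cases, $g(X)$ is determined by the input in $B_{2r}(X)$.

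\begin{observation}\label{obs:union}
In a packing instance, let $X_1,X_2,\dots$ be vertex sets at pairwise distance more than $2r$. A union of feasible sets $S_i\subseteq I(X_i)$ is feasible.
\end{observation}
This holds because an $r$-ball meets at most one $X_i$.

\begin{lemma}\label{lem:estimate}
For every $X\subseteq V$, we have $\mu(X)\le g(X)\le\mu(B_{2r}(X))$.
\end{lemma}
\begin{proof}
For covering, the upper bound is the inequality $f(Y)\le\mu(B_r(Y))$ with $Y=B_r(X)$. For the lower bound, remove $I(X)$ from $S^*$ and add a set attaining $f(B_r(X))$. The result is feasible, since the removal affects only constraints in $B_r(X)$. As $S^*$ is optimal, $\mu(X)\le g(X)$.

For packing, $S^*\cap I(X)$ is feasible, which gives the lower bound. For the upper bound, remove $I(B_{2r}(X))$ from $S^*$ and add a set attaining $g(X)$. The result is feasible by \cref{obs:union}. As $S^*$ is optimal, $g(X)\le\mu(B_{2r}(X))$.
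\end{proof}

\begin{corollary}\label{cor:clusters}
Let $K$ be as in \cref{lem:partition} for $s=6r$. In $O(r)$ rounds, one can deterministically partition $V$ into possibly empty \emph{clusters} $X_c\subseteq B_{6r}(c)$, for $c\in V$, such that
\[
\sum_c\mu(B_{2r}(X_c))=\sum_z\mu(z)k(z)\le K\cdot\OPT,
\]
where $k(z)$ is the number of clusters meeting $B_{2r}(z)$.
\end{corollary}
\begin{proof}
Let $m(v)=g(B_{4r}(v))$. By \cref{lem:estimate}, condition~\eqref{eq:blur} holds with $\rho=2r$ and $s=6r$. Apply \cref{lem:partition} and set $X_c=\ctr^{-1}(c)$.
\end{proof}

\subsection{Approximating local problems}

\begin{theorem}\label{thm:main}
For every class $\Cc$ of bounded expansion and every $r$, there is a constant $K$ such that the following algorithms exist on $\Cc$, each running in $O(r)$ rounds:
\begin{enumerate}
\item a deterministic $K$-approximation for all $r$-local covering instances;
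\item a randomized algorithm of expected weight at least $\OPT/(eK)$ for all $r$-local packing instances.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cref{lem:sources,lem:ladder}, the number $K$ in \cref{cor:clusters} depends only on $\Cc$ and $r$. Compute the clusters.

For covering, each vertex $c$ selects a subset of $I(B_r(X_c))$ attaining $f(X_c)$. The union is feasible, and its weight is at most $\sum_c\mu(B_r(X_c))\le K\cdot\OPT$.

For packing, activate each cluster independently with probability $1/K$. Call $z$ \emph{free} if its own cluster is active and no other cluster meeting $B_{2r}(z)$ is. Each cluster selects a heaviest feasible set of items held by its free vertices. Free vertices of different clusters are at distance more than $2r$, so the union is feasible by \cref{obs:union}. Its weight is at least the $\mu$-weight of the free vertices. By Jensen's inequality and \cref{cor:clusters}, the expectation of the latter is
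\[
\sum_z\frac{\mu(z)}K\Bigl(1-\frac1K\Bigr)^{k(z)-1}\ge\frac{\OPT}K\Bigl(1-\frac1K\Bigr)^{K-1}\ge\frac{\OPT}{eK}.\qedhere
\]
\end{proof}

Randomization cannot be avoided for packing. A deterministic constant-factor approximation of a maximum independent set needs $\Omega(\log^*n)$ rounds already on cycles~\cite{CHW,LW}.

\section{Approximation schemes for minor-closed classes}\label{sec:minor}

In this section, $G$ belongs to a fixed proper minor-closed class $\Cc$. Hidden constants may depend on $\Cc$, on the radii, and on $\delta$ or $\e$. All algorithms are deterministic.

\begin{lemma}\label{lem:chw}
Given nonnegative edge weights and $\delta>0$, one can partition $V$ in $O(\log^*n)$ rounds into connected parts of bounded diameter, so that the edges between parts carry at most a $\delta$ fraction of the total weight.
\end{lemma}
This is the clustering algorithm of Czygrinow, Ha\'n\'ckowiak and Wawrzyniak~\cite{CHW}. We include its proof, as we need it beyond planar graphs.
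\begin{proof}
There is a constant $d$ such that each graph in $\Cc$ has an orientation with outdegree at most $d$. Start with singleton parts, and repeat the following phase.

Contract the parts and add up the weights of parallel edges. This gives a graph in $\Cc$, of total weight $\omega$. Each non-isolated vertex points along a heaviest incident edge. The orientation shows that the pointers weigh at least $\omega/d$ in total. Color the vertices with three colors so that the ends of each pointer differ. As outdegrees are at most one, this takes $O(\log^*n)$ rounds~\cite{GPS}.

Each vertex of color~1 discards either its outgoing pointer or all its incoming pointers, whichever weighs less. Then each vertex of color~2 does the same. Each step keeps at least half of the weight. Now only vertices of color~3 have both incoming and outgoing pointers. So the pointers form trees of depth at most two, of total weight at least $\omega/(4d)$. Merge each tree into one part.

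A phase turns a diameter bound $\Delta$ into $5\Delta+4$, and multiplies the weight between parts by at most $1-1/(4d)$. Hence $\lceil4d\ln(1/\delta)\rceil$ phases suffice.
\end{proof}

Local problems require whole balls to stay uncut. \Cref{lem:partition} lets us represent a ball by a bounded number of paths on average.

\begin{lemma}\label{lem:padded}
Given $\nu\colon V\to\mathbb R_{\ge0}$, a radius $\rho$ and $\delta>0$, one can partition $V$ in $O(\log^*n)$ rounds into parts of bounded weak diameter, so that the vertices $z$ for which $B_\rho(z)$ meets several parts have total $\nu$-weight at most $\delta\nu(V)$.
\end{lemma}
\begin{proof}
Apply \cref{lem:partition} with $s=2\rho$, $m(v)=\nu(B_{2\rho}(v))$ and $\mu=\nu$, and let $K'$ be the resulting constant. For each $z$ and each $c\in\ctr(B_\rho(z))$, add weight $\nu(z)$ to every edge of one shortest path from $z$ to $c$. These paths have length at most $3\rho$, so the total edge weight is at most $3\rho K'\nu(V)$.

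Apply \cref{lem:chw} with $\delta/(3\rho K')$, and replace each part $Q$ by $\ctr^{-1}(Q)$. The new parts have bounded weak diameter. If $B_\rho(z)$ meets several new parts, then one of the paths of $z$ crosses between two old parts. So $z$ contributes at least $\nu(z)$ to the weight between old parts, which is at most $\delta\nu(V)$.
\end{proof}

\begin{theorem}\label{thm:scheme}
Fix a proper minor-closed class, a radius $r$ and $\e>0$. In $O(\log^*n)$ rounds, one can deterministically find a feasible set of weight at most $(1+\e)\OPT$ for any $r$-local covering instance, and one of weight at least $(1-\e)\OPT$ for any $r$-local packing instance.
\end{theorem}
\begin{proof}
Compute the clusters of \cref{cor:clusters}, and let $\nu(c)=g(X_c)$. By \cref{lem:estimate}, $\nu(V)\le K\cdot\OPT$. Apply \cref{lem:padded} with $\rho=8r$ and $\delta=\e/K$. Call $X_c$ \emph{broken} if $B_{8r}(c)$ meets several parts. The values $g(X_c)$ of the broken clusters sum to at most $\e\OPT$. Let $U$ be the union of the other clusters. For $u\in U$, the ball $B_{2r}(u)$ lies in a single part.

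For covering, each part $P$ selects a set attaining $f(P\cap U)\le\mu(P)$. Each broken cluster selects a set attaining $f(X_c)\le g(X_c)$. The union is feasible and weighs at most $(1+\e)\OPT$.

For packing, each part $P$ selects a set attaining $g(P\cap U)$. The union is feasible by \cref{obs:union}, and weighs at least $\mu(U)$. Since $\mu(X_c)\le g(X_c)$, we have $\mu(U)\ge(1-\e)\OPT$.
\end{proof}

By the lower bounds of~\cite{CHW,LW}, the dependence on $n$ is optimal for deterministic algorithms.

\section{Necessity of bounded expansion}\label{sec:lower}

We first show that any good local algorithm must reveal a dense subgraph of small weak diameter. The hard instances are a covering version of unique games.

\begin{lemma}\label{lem:labels}
Let $G$ arise from a graph $H$ of density $d>0$ by subdividing each edge at most $p$ times. Suppose that a possibly randomized $T$-round algorithm has ratio $\alpha$ on all $(p+1)$-local covering instances on $G$. Then there is $Y\subseteq V(H)$, of weak diameter at most $2T+2$ in $H$, such that $H[Y]$ has density at least $d/(2\alpha)$.
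\end{lemma}
\begin{proof}
Fix the identifiers, let $k=|V(H)|$, and take an integer $q>2\alpha^2k^2$. Choose $\varphi\colon V(H)\to\mathbb Z_q$ uniformly at random. Each $v\in V(H)$ holds items $(v,a)$ of weight one, for $a\in\mathbb Z_q$. Its constraint asks that, for each neighbor $u$ in $H$, there be some $a$ for which both $(v,a)$ and $(u,a+\varphi(u)-\varphi(v))$ are selected. The subdividing vertices have no items and trivial constraints. The items $(v,\varphi(v))$ form a feasible set, so $\OPT\le k$.

Run the algorithm, and let $L(v)=\{a-\varphi(v):(v,a)\text{ is selected}\}$. Then $\sum_v\mathbb E|L(v)|\le\alpha k$. By feasibility, $L(u)\cap L(v)\ne\emptyset$ for every edge $uv$ of $H$.

The output of $v$ depends only on the random bits within distance $T$ in $G$, and on the differences between values of $\varphi$ within distance $T+1$ in $H$. This has two consequences. First, adding a constant to $\varphi$ translates $L(v)$, so $\Pr[b\in L(v)]=\mathbb E|L(v)|/q$ for every $b$. Second, $L(u)$ and $L(v)$ are independent when $\dist_H(u,v)>2T+2$. The probability that some such distant pair has $L(u)\cap L(v)\ne\emptyset$ is therefore at most
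\[
\sum_{u,v}\frac{\mathbb E|L(u)|\cdot\mathbb E|L(v)|}q\le\frac{\alpha^2k^2}q<\frac12.
\]
By Markov's inequality, there is an outcome where no such pair exists and $\sum_v|L(v)|\le2\alpha k$.

In this outcome, the sets $Y_b=\{v:b\in L(v)\}$ have weak diameter at most $2T+2$ and total size at most $2\alpha k$. The graphs $H[Y_b]$ together contain all $dk$ edges of $H$. So one of them has density at least $d/(2\alpha)$.
\end{proof}

We also use the splitter game of Grohe, Kreutzer and Siebertz~\cite{GKS}. In each round, Connector restricts the current graph to one of its balls of radius $R$, and Splitter then deletes at most $b$ vertices. They prove that, for every nowhere dense class and every $R$, there are $b$ and $\ell$ such that Splitter can empty any graph of the class within $\ell$ rounds.

\begin{theorem}\label{thm:converse}
Let $\Cc$ be a subgraph-closed class.
\begin{enumerate}
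\item $\Cc$ has bounded expansion if and only if, for every $r$, some constant-round algorithm has constant ratio on all $r$-local covering instances on $\Cc$.
\item $\Cc$ is nowhere dense if and only if, for every $r$, some constant-round algorithm that is given $n$ has ratio $n^{o(1)}$ on all these instances.
\end{enumerate}
The algorithms are deterministic, and the lower bounds also hold for randomized algorithms.
\end{theorem}
\begin{proof}
The algorithm for the first item is \cref{thm:main}. On a nowhere dense class, \cref{lem:sources} gives $W=n^{o(1)}$, and $h$ is a constant by~\cite{FPST}. The same algorithm then has ratio $K=n^{o(1)}$.

Suppose that $\Cc$ is not nowhere dense, so that some $\Cc_p$ contains all graphs. Consider a $T$-round algorithm for $r=p+1$, and let $R=2T+2$. For some $\gamma>0$, there are arbitrarily large $k$-vertex graphs $H$ of girth more than $2R+1$ and density at least $k^\gamma$~\cite{Erdos}. In such a graph, each set of weak diameter at most $R$ induces a forest. By \cref{lem:labels}, the ratio is at least $k^\gamma/2$ on a member of $\Cc$ with at most $(p+1)k^2$ vertices. So it is not $n^{o(1)}$.

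It remains to treat a nowhere dense class $\Cc$ having the algorithms of the first item. Fix $p$, and let $T$ and $\alpha$ be the number of rounds and the ratio for $r=p+1$. The class $\Cc_p$ is subgraph-closed. It is also nowhere dense, since $(\Cc_p)_{p'}\subseteq\Cc_{(p+1)(p'+1)}$. Let $b$ and $\ell$ be its constants in the splitter game for $R=2T+2$.

Play this game on some $H\in\Cc_p$. If the current graph has a subgraph of density $d>0$, apply \cref{lem:labels} to that subgraph. Connector then chooses a ball containing a subgraph of density at least $d/(2\alpha)$. After Splitter's move, provided $d/(2\alpha)>b$, a subgraph of density at least $d/(2\alpha)-b$ remains. If the density of $H$ were large enough in terms of $\alpha$, $b$ and $\ell$, the graph would still have an edge after $\ell$ rounds, a contradiction. Hence every $\Cc_p$ has bounded density, and $\Cc$ has bounded expansion.
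\end{proof}

\section{Outlook}

Can the messages be kept small? Our algorithms collect entire neighborhoods and solve hard problems on them. The logarithmic-round algorithm of~\cite{AORS} uses short messages, and we do not know whether constantly many rounds suffice under that restriction.

The ratio is also very large, because the semi-ladder length $h$ appears in an exponent. It would be interesting to make it polynomial in $W$ and $r$. Finally, the lower bound of \cref{thm:converse} uses a labeling problem designed for the purpose. We do not know whether distance-$r$ domination alone already characterizes bounded expansion.

\begin{thebibliography}{99}
\bibitem{AORS} S.~Akhoondian Amiri, P.~Ossona de Mendez, R.~Rabinovich, and S.~Siebertz. Distributed domination on graph classes of bounded expansion. In \emph{SPAA}, 2018.
\bibitem{ASS} S.~Akhoondian Amiri, S.~Schmid, and S.~Siebertz. Distributed dominating set approximations beyond planar graphs. \emph{ACM Trans. Algorithms}, 2019.
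\bibitem{AW} S.~Akhoondian Amiri and B.~Wiederhake. Distributed distance-$r$ covering problems on sparse high-girth graphs. \emph{Theor. Comput. Sci.}, 2022.
\bibitem{BGPW} M.~Bonamy, C.~Gavoille, T.~Picavet, and A.~Wesolek. Local constant approximation for dominating set on graphs excluding large minors. In \emph{PODC}, 2025.
\bibitem{CKR} G.~C\u{a}linescu, H.~Karloff, and Y.~Rabani. Approximation algorithms for the 0-extension problem. \emph{SIAM J. Comput.}, 2005.
\bibitem{CL} Y.-J.~Chang and Z.~Li. The complexity of distributed approximation of packing and covering integer linear programs. In \emph{PODC}, 2023.
\bibitem{CS} A.~Czumaj and C.~Sohler. A characterization of graph properties testable for general planar graphs with one-sided error (it's all about forbidden subgraphs). In \emph{FOCS}, 2019.
\bibitem{CHW} A.~Czygrinow, M.~Ha\'n\'ckowiak, and W.~Wawrzyniak. Fast distributed approximations in planar graphs. In \emph{DISC}, 2008.
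\bibitem{CHWW} A.~Czygrinow, M.~Ha\'n\'ckowiak, W.~Wawrzyniak, and M.~Witkowski. Distributed approximation algorithms for the minimum dominating set in $K_h$-minor-free graphs. In \emph{ISAAC}, 2018.
\bibitem{CHWi} A.~Czygrinow, M.~Ha\'n\'ckowiak, and M.~Witkowski. Distributed distance domination in graphs with no $K_{2,t}$-minor. \emph{Theor. Comput. Sci.}, 2022.
\bibitem{DGI} M.~Dory, M.~Ghaffari, and S.~Ilchi. Near-optimal distributed dominating set in bounded arboricity graphs. In \emph{PODC}, 2022.
\bibitem{Drange} P.~G.~Drange et al. Kernelization and sparseness: the case of dominating set. In \emph{STACS}, 2016.
\bibitem{Dvorak} Z.~Dvo\v{r}\'ak. Constant-factor approximation of the domination number in sparse graphs. \emph{Eur. J. Comb.}, 2013.
\bibitem{Erdos} P.~Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.}, 1959.
\bibitem{ER} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.}, 1960.
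\bibitem{FPST} G.~Fabia\'nski, M.~Pilipczuk, S.~Siebertz, and S.~Toru\'nczyk. Progressive algorithms for domination and independence. In \emph{STACS}, 2019.
\bibitem{GPS} A.~V.~Goldberg, S.~A.~Plotkin, and G.~E.~Shannon. Parallel symmetry-breaking in sparse graphs. \emph{SIAM J. Discrete Math.}, 1988.
\bibitem{GKS} M.~Grohe, S.~Kreutzer, and S.~Siebertz. Deciding first-order properties of nowhere dense graphs. \emph{J. ACM}, 2017.
\bibitem{HKOSV} O.~Heydt, S.~Kublenz, P.~Ossona de Mendez, S.~Siebertz, and A.~Vigny. Distributed domination on sparse graph classes. \emph{Eur. J. Comb.}, 2025.
\bibitem{HKMPV} S.~Humeau, M.~M.~Kant\'e, D.~Mock, T.~Picavet, and A.~Vigny. Testing $H$-freeness on sparse graphs, the case of bounded expansion. arXiv:2511.10230, 2025.
\bibitem{KSV} S.~Kublenz, S.~Siebertz, and A.~Vigny. Constant round distributed domination on graph classes with bounded expansion. In \emph{SIROCCO}, 2021.
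\bibitem{KMW} F.~Kuhn, T.~Moscibroda, and R.~Wattenhofer. Local computation: lower and upper bounds. \emph{J. ACM}, 2016.
\bibitem{LPW} C.~Lenzen, Y.-A.~Pignolet, and R.~Wattenhofer. Distributed minimum dominating set approximations in restricted families of graphs. \emph{Distributed Comput.}, 2013.
\bibitem{LW} C.~Lenzen and R.~Wattenhofer. Leveraging Linial's locality limit. In \emph{DISC}, 2008.
\bibitem{sparsity} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. \emph{Sparsity: Graphs, Structures, and Algorithms}. Springer, 2012.
\end{thebibliography}

\end{document}
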